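\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defth}[theorem]{Definition-Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\vv}{\mathrm v}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{S^{\mathrm{cl},0}_{\mathrm L}}
\newcommand{\SM}{S^{\mathrm{cl}}_{\mathrm M}}

\title{A short construction of the quantum Mabuchi path integral}
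\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lacoin, Rhodes and Vargas constructed a path integral coupling the Liouville action to the Mabuchi K-energy, showed that it has finite mass, and computed its Weyl anomaly. We give a short proof of their theorem, valid for every $\gamma\in(0,2)$. The difficult point is that the ratio of the derivative Gaussian multiplicative chaos to the chaos itself has all negative exponential moments, which they established for $\gamma<1$. We obtain this by applying It\^o's formula to one explicit function, directly on the surface. The same computation gives the conjectured upper bound, with exponent $4/\gamma^2$, on the left tail of the derivative chaos of the free field.
\end{abstract}

{\footnotesize
\noindent{\bf Key words or phrases:} quantum Mabuchi theory, derivative Gaussian multiplicative chaos, Weyl anomaly.

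\noindent{\bf MSC subject classifications:} 81T40, 60G57, 60G44.}

\tableofcontents

\section{Introduction and motivations}

This paper gives a simpler construction of the random K\"ahler geometry introduced by Lacoin, Rhodes and Vargas in \cite{LRV}. When two-dimensional gravity is coupled to conformal matter, the random metric $e^{\gamma\varphi}g$ on a surface $M$ is governed by the Liouville action $\cS_{\rm L}$, whose path integral was built in \cite{DKRV,GRV}. Bilal, Ferrari, Klevtsov and Zelditch \cite{FKZ,BFK} argued that slightly massive matter brings in a second functional, the Mabuchi K-energy. This leads to the formal expression
\begin{equation}\label{formal}
\langle F\rangle_{{\rm ML},g}=\int F(\varphi)\,e^{-\beta\cS_{\rm M}(\varphi,g)-\cS_{\rm L}(\varphi,g)}\,D\varphi .
\end{equation}
The main result of \cite{LRV}, Definition-Theorem 3.4 there, interprets \eqref{formal} as a finite measure in genus at least two. It also shows that the classical K-energy appears in the Weyl anomaly of this measure.

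The action $\cS_{\rm M}$ contains the entropy term $\int\gamma\varphi e^{\gamma\varphi}/\int e^{\gamma\varphi}$. After renormalization this becomes $\cD/\cG$, where $\cG$ is the total mass of a Gaussian multiplicative chaos (GMC) and $\cD$ is the corresponding derivative chaos (DGMC). The ratio is not bounded below, and the finiteness of \eqref{formal} rests on the estimate
\begin{equation}\label{goal}
\forall a\ge0,\qquad \E\big[e^{-a\cD/\cG}\big]<\infty .
\end{equation}
In \cite{LRV} the path integral is defined for $\gamma<\sqrt2$, and \eqref{goal} is proved for $\gamma<1$. That proof moves the problem to planar charts and treats $\cD$ and $\cG$ separately. A Gaussian left tail for $\cD$ comes from excursions between two barriers and from couplings of Brownian motions. A small deviation bound for the recentered chaos comes from a study of level sets at several scales.

Several parts of this picture have since been improved. Barashkov, Oikarinen and Wong \cite{BOW} made the small deviation bound sharp on tori. In Euclidean domains, DGMC is now known to exist in the whole subcritical range: see Jego \cite{Jego} and the earlier works \cite{JSW,Lac} on complex chaos. For the Gaussian branching random walk, Bonnefont and Vargas \cite{BV} obtained the left tail of $\cD$ in the range corresponding to $\gamma<1$. The closest later work is that of Chen, Huang and Ma \cite{CHM}. They prove \eqref{goal} and the sharp left tail for that walk in the whole subcritical range, using large deviations for level sets and a recursion on moments, and they leave the continuum case open. We know of no earlier proof of \eqref{goal} for the free field other than the one in \cite{LRV}.

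Our proof covers all $\gamma\in(0,2)$. We do not separate $\cD$ from $\cG$: we show that $\cD+\lambda\cG$ is very unlikely to be negative when $\lambda$ is large. There are two ingredients.
\begin{itemize}
\item[(1)] In the heat kernel decomposition of the free field, the noise added at scale $e^{-t}$ has a covariance operator of norm at most $4\pi e^{-2t}$. The quadratic variation of a local functional of the field is therefore bounded by another local functional.
\item[(2)] The density of $\cD+\lambda\cG$ has an explicit minorant, given in \eqref{Psi}, whose drift dominates this bound at every point. This yields an exponential supermartingale.
\end{itemize}
The argument needs no localization, stopping time, coupling or Gaussian comparison inequality, and no prior small deviation estimate.

Some of the ideas have precedents. Using a continuous scale decomposition, cutting off high values of the field and then forming an exponential martingale is the strategy of \cite{LRV}. What changes here is that the cutoff is a function of the current value of the field, and that it creates a drift of favourable sign, so that no error term is left to estimate. The family $e^\lambda(\cD+\lambda\cG)$ is also central in \cite{CHM}. Our pointwise inequality may be read as a subsolution property for the local potential approximation \cite{Fel} of Polchinski's equation, and the control of that equation by a scalar Hamilton--Jacobi equation goes back to Brydges and Kennedy \cite{BK}. Choosing a scale according to the size of the deviation is Nelson's device \cite{Nel}. The passage from \eqref{goal} to the path integral follows \cite{LRV,GRV}, with a shorter computation of the anomaly.

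\subsection*{Organization of the paper}
Section \ref{sec:back} lists the classical facts that we use. Section \ref{sec:def} states the results and deduces the properties of the path integral from \eqref{goal}. Section \ref{sec:key} proves \eqref{goal}. Section \ref{sec:tail}, which is not needed for the construction, treats the left tail of DGMC. The convergence of the regularizations is proved in Appendix \ref{app}.

\section{Background and notations}\label{sec:back}

Throughout, $M$ is a compact connected oriented surface without boundary, of genus $\bh\ge2$, and $g$ is any smooth metric on $M$. We write $\vv_g$, $V_g$, $d_g$, $K_g$ and $\Delta_g\le0$ for its volume measure, total volume, distance, scalar curvature and Laplacian. A conformal metric is written $\hat g=e^\omega g$ with $\omega\in C^\infty(M)$. We fix $\gamma\in(0,2)$ and $\mu>0$, and set $Q=\frac\gamma2+\frac2\gamma$. The constant $C$ may change from line to line.

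\subsection{Green function and classical actions}

Let $(e_j)_{j\ge1}$ be an orthonormal basis of the mean-zero functions in $L^2(\vv_g)$ with $-\Delta_ge_j=\Lambda_je_j$. The Green function is $G_g(x,y)=\sum_j\Lambda_j^{-1}e_j(x)e_j(y)$, and we write $G_g(\nu,\nu')=\iint G_g\,\dd\nu\,\dd\nu'$. Set
\[
\cZ_g=\Big(\frac{{\det}'(-\Delta_g)}{V_g}\Big)^{-1/2},\qquad
\SL(\hat g,g)=\int_M\big(|d\omega|_g^2+2K_g\omega\big)\dv_g ,
\]
where $\det'$ is the zeta-regularized determinant. We use the following standard facts.
\begin{itemize}
\item Curvature: $\int K_g\dv_g=8\pi(1-\bh)$ and $K_{\hat g}\vv_{\hat g}=(K_g-\Delta_g\omega)\vv_g$.
\item Green function (see \cite[Section 2]{GRV}): $2\pi G_g+\ln d_g$ extends continuously to $M^2$. We call $W_g(x)$ its value at $(x,x)$. Moreover $G_{\hat g}(x,y)=G_g(x,y)+\chi(x)+\chi(y)$ for some smooth $\chi$.
\item Heat kernel \cite{MP}: $\sum_je^{-r\Lambda_j}e_j(x)^2=\frac1{4\pi r}+O(1)$, uniformly in $x\in M$ and $r\in(0,1]$.
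\item Polyakov's formula \cite{OPS}: $\cZ_{\hat g}=\cZ_g\exp\big(\frac1{96\pi}\SL(\hat g,g)\big)$.
\end{itemize}

Let $\hat\nu=\vv_{\hat g}/V_{\hat g}$, and let $\phi=-2\int G_g(\cdot,y)\hat\nu(\dd y)$ be the K\"ahler potential of $\hat g$. The classical K-energy is
\[
\SM(\hat g,g)=\int_M\Big(2\pi(1-\bh)\phi\Delta_g\phi+\Big(\frac{8\pi(1-\bh)}{V_g}-K_g\Big)\phi+\frac2{V_{\hat g}}\omega e^\omega\Big)\dv_g .
\]
For a probability measure $\nu$, put
\[
\cE_g(\nu)=8\pi(\bh-1)\,G_g(\nu,\nu)+2\,G_g(K_g\vv_g,\nu).
\]
This is bounded below uniformly in $\nu$, because $G_g$ is bounded below and $\int G_g(\cdot,y)K_g(y)\vv_g(\dd y)$ is bounded. Substituting the definition of $\phi$ gives
\begin{equation}\label{SMcl}
\SM(\hat g,g)=\cE_g(\hat\nu)+2\int\omega\,\dd\hat\nu .
\end{equation}

\subsection{Gaussian Free Field}

Take independent standard Brownian motions $(B_j)_{j\ge1}$ and set
\[
X_g=\sum_j\sqrt{2\pi/\Lambda_j}\,B_j(1)\,e_j,\qquad
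X_t=\sum_j\sqrt{2\pi/\Lambda_j}\,B_j\big(\exp(-\Lambda_je^{-2t})\big)\,e_j\quad(t\ge0).
\]
The first series is the Gaussian Free Field with covariance $2\pi G_g$, and it converges in every Sobolev space of negative index. The second defines a continuous function of $(t,x)$. Let $(\cF_t)$ be its filtration. Each $X_t(x)$ is a martingale in $t$, and $\dd\langle X(x),X(y)\rangle_t=k_t(x,y)\,\dd t$ with
\[
k_t(x,y)=4\pi e^{-2t}\sum_j\exp(-\Lambda_je^{-2t})\,e_j(x)e_j(y).
\]
Define the clock $\tau_t(x)=\E[X_t(x)^2]-W_g(x)$. The heat kernel estimate gives, uniformly in $x$,
\begin{equation}\label{diag}
\partial_t\tau_t(x)=k_t(x,x)=1+O(e^{-2t}),\qquad \tau_t(x)=t+O(1).
\end{equation}
Bessel's inequality gives, for $f\in L^2(\vv_g)$,
\begin{equation}\label{op}
\iint k_t(x,y)f(x)f(y)\,\vv_g(\dd x)\vv_g(\dd y)\le4\pi e^{-2t}\int f^2\dv_g .
\end{equation}

\subsection{Gaussian multiplicative chaos and its derivative}

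Let $A_{g,\eps}\varphi(x)$ be the average of $\varphi$, with respect to arc length, over the $g$-geodesic circle of center $x$ and radius $\eps$. For a bounded Borel function $f$, the regularizations used in \cite{LRV} are
\begin{align*}
\cG^\varphi_{g,\eps}(f)&=\int f\,\eps^{\gamma^2/2}e^{\gamma A_{g,\eps}\varphi}\dv_g,\\
\cD^\varphi_{g,\eps}(f)&=\int f\,\eps^{\gamma^2/2}\big(\gamma A_{g,\eps}\varphi+\gamma^2\ln\eps\big)e^{\gamma A_{g,\eps}\varphi}\dv_g .
\end{align*}
We write $\cG_g^\varphi$ and $\cD_g^\varphi$ for their limits in probability as $\eps\to0$. We omit $\varphi$ when $\varphi=X_g$, and we identify sets with their indicator functions. Adding a constant $c$ to $\varphi$ multiplies $\cG^\varphi_g$ by $e^{\gamma c}$ and adds $\gamma c$ to $\cD^\varphi_g(M)/\cG_g^\varphi(M)$.

The limit $\cG_g$ is the usual GMC measure \cite{Kah,Ber}. For $1<q<4/\gamma^2$ and every ball $B$ of radius $r$, it satisfies $\E[\cG_g(B)^q]\le Cr^{2+(q-1)(2-q\gamma^2/2)}$ (see \cite[Theorem 2.14]{RV}). The exponent exceeds $2$, so a covering argument and the Borel--Cantelli lemma show that almost surely the largest mass of such a ball decays like a power of $r$. Hence $G_g(\cG_g,\cG_g)<\infty$ almost surely. This serves only to ensure that the action \eqref{SM} below is finite.

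We shall compute with the martingales
\[
\cG_t(f)=\int f\,e^{\gamma X_t-\frac{\gamma^2}2\tau_t}\dv_g,\qquad
\cD_t(f)=\int f\,(\gamma X_t-\gamma^2\tau_t)\,e^{\gamma X_t-\frac{\gamma^2}2\tau_t}\dv_g .
\]
The next lemma, proved in Appendix \ref{app}, relates them to circle averages.

\begin{lemma}\label{lem:conv}
Let $f$ be a bounded Borel function. The following limits hold in $L^1$, and in $L^2$ if $\gamma<\sqrt2$.
\begin{itemize}
\item[(a)] As $t\to\infty$, $\cG_t(f)$ and $\cD_t(f)$ converge, also almost surely, to limits $\cG_\infty(f)$ and $\cD_\infty(f)$.
\item[(b)] Let $\hat g=e^\omega g$ and $\varphi=X_g+u$ with $u\in C^\infty(M)$, and put $\theta=e^{\gamma u+\gamma Q\omega/2}$. As $\eps\to0$,
\[
\cG^\varphi_{\hat g,\eps}(f)\to\cG_\infty(\theta f),\qquad
\cD^\varphi_{\hat g,\eps}(f)\to\cD_\infty(\theta f)+\cG_\infty\big((\gamma u+\tfrac{\gamma^2}2\omega)\theta f\big).
\]
\end{itemize}
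\end{lemma}

\section{Defining the Mabuchi--Liouville path integral}\label{sec:def}

We begin with the probabilistic statement. It contains \cite[Theorem 3.2]{LRV}, where (i) is proved for $\gamma<\sqrt2$ and the first bound in (ii) for $\gamma<1$.

\begin{theorem}\label{th:exp}
Let $\gamma\in(0,2)$.
\begin{itemize}
\item[(i)] For every bounded Borel function $f$, $\cD_{g,\eps}(f)$ converges as $\eps\to0$ in $L^1$, and in $L^2$ if $\gamma<\sqrt2$.
\item[(ii)] For every $a\ge0$,
\[
\E\Big[\exp\Big(-a\frac{\cD_g(M)}{\cG_g(M)}\Big)\Big]<\infty\qquad\text{and}\qquad\E\big[\cG_g(M)^{-a}\big]<\infty .
\]
\end{itemize}
\end{theorem}

Part (i) is Lemma \ref{lem:conv} with $u=\omega=0$, which also gives $\cG_g=\cG_\infty$ and $\cD_g=\cD_\infty$. Part (ii) is proved in Section \ref{sec:key}.

Let $\Pi$ be the image of $\dd c\otimes\P$ under $(c,X_g)\mapsto\varphi=c+X_g$. It is a $\sigma$-finite measure on any Sobolev space of negative index. The quantum Mabuchi action of \cite{LRV} is
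\begin{equation}\label{SM}
\cS_{\rm M}(\varphi,g)=\cE_g\Big(\frac{\cG_g^\varphi}{\cG_g^\varphi(M)}\Big)+\frac2{1-\gamma^2/4}\,\frac{\cD_g^\varphi(M)}{\cG_g^\varphi(M)} .
\end{equation}

\begin{defth}\label{main}
Let $\gamma\in(0,2)$ and $\beta\ge0$. For a measurable functional $F\ge0$, define
\begin{equation}\label{ML}
\langle F\rangle_{{\rm ML},g}=\cZ_g\int F(\varphi)\exp\Big(-\beta\cS_{\rm M}(\varphi,g)-\frac Q{4\pi}\int K_g\varphi\dv_g-\mu\,\cG_g^\varphi(M)\Big)\Pi(\dd\varphi).
\end{equation}
\begin{description}
\item[1) Finite mass.] We have $\langle1\rangle_{{\rm ML},g}<\infty$ if and only if $\beta<\frac{\bh-1}2\big(\frac4{\gamma^2}-\frac{\gamma^2}4\big)$. In that case, under the normalized measure, the volume $\cG_g^\varphi(M)$ has the Gamma law with rate $\mu$ and shape
\[
s=\frac{2Q}\gamma(\bh-1)-\frac{2\beta}{1-\gamma^2/4}.
\]
\item[2) Weyl anomaly.] For every $\hat g=e^\omega g$,
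\[
\langle F\rangle_{{\rm ML},\hat g}=\big\langle F(\cdot-\tfrac Q2\omega)\big\rangle_{{\rm ML},g}\,
\exp\Big(\frac{1+6Q^2}{96\pi}\SL(\hat g,g)+\beta\SM(\hat g,g)\Big).
\]
\end{description}
When the mass is finite, the definition and the anomaly extend by linearity to all bounded measurable $F$.
\end{defth}

\subsection{Proof of Definition-Theorem \ref{main} from Theorem \ref{th:exp}}

\noindent\emph{Finite mass.} Write $\varphi=c+X_g$. By the Gauss--Bonnet formula, the exponential in \eqref{ML} equals $R\,\exp(s\gamma c-\mu e^{\gamma c}\cG_g(M))$, where
\[
R=\exp\Big(-\beta\cS_{\rm M}(X_g,g)-\frac Q{4\pi}\int K_gX_g\dv_g\Big)\in(0,\infty).
\]
Taking the volume $y=e^{\gamma c}\cG_g(M)$ as the variable of integration, we get for measurable $f\ge0$
\[
\big\langle f(\cG^\varphi_g(M))\big\rangle_{{\rm ML},g}=\frac{\cZ_g}\gamma\,\E\big[R\,\cG_g(M)^{-s}\big]\int_0^\infty f(y)\,y^{s-1}e^{-\mu y}\,\dd y .
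\]
For $f=1$ the last integral is finite exactly when $s>0$, which is the stated condition on $\beta$. The expectation is then finite by H\"older's inequality and Theorem \ref{th:exp}(ii), since $\cE_g$ is bounded below and $\int K_gX_g\dv_g$ is Gaussian.

\medskip
\noindent\emph{Weyl anomaly.} We first claim that for every probability measure $\nu$ with $G_g(\nu,\nu)<\infty$,
\begin{equation}\label{Eanom}
\cE_{\hat g}(\nu)-\cE_g(\nu)-2\int\omega\,\dd\nu=-\SM(\hat g,g).
\end{equation}
By the transformation rules for the Green function and the curvature,
\begin{align*}
G_{\hat g}(\nu,\nu)&=G_g(\nu,\nu)+2\int\chi\,\dd\nu,\\
G_{\hat g}(K_{\hat g}\vv_{\hat g},\nu)&=G_g(K_g\vv_g,\nu)+\int\omega\,\dd\nu-8\pi(\bh-1)\int\chi\,\dd\nu+\text{const},
\end{align*}
where the constant does not depend on $\nu$. So the left side of \eqref{Eanom} does not depend on $\nu$. At $\nu=\hat\nu$ we have $\cE_{\hat g}(\hat\nu)=0$, and \eqref{SMcl} gives the claim.

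Now put $\hat\varphi=\varphi-\frac Q2\omega$. Lemma \ref{lem:conv}(b) with $u=-\frac Q2\omega$ shows that, $\Pi$-almost everywhere,
\[
\cG_{\hat g}^{\hat\varphi}=\cG_g^\varphi,\qquad
\cD_{\hat g}^{\hat\varphi}(M)=\cD_g^\varphi(M)-(1-\tfrac{\gamma^2}4)\,\cG_g^\varphi(\omega).
\]
Together with \eqref{Eanom}, this yields
\begin{equation}\label{Sanom}
\cS_{\rm M}(\hat\varphi,\hat g)=\cS_{\rm M}(\varphi,g)-\SM(\hat g,g).
\end{equation}

The field $X_{\hat g}$ has the law of $X_g-\int X_g\,\dd\hat\nu$, so the measure $\Pi$ is the same for $g$ and $\hat g$. By the Cameron--Martin formula, for measurable $\Theta\ge0$,
\[
\int\Theta(\varphi)\,\Pi(\dd\varphi)=\int\Theta(\hat\varphi)\,e^{\Xi(\varphi)}\,\Pi(\dd\varphi),\qquad
\Xi(\varphi)=-\frac Q{4\pi}\int\varphi\Delta_g\omega\dv_g-\frac{Q^2}{16\pi}\int|d\omega|_g^2\dv_g .
\]
Apply this to the integrand of $\langle F\rangle_{{\rm ML},\hat g}$. The curvature rule gives
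\[
\Xi(\varphi)-\frac Q{4\pi}\int K_{\hat g}\hat\varphi\dv_{\hat g}=-\frac Q{4\pi}\int K_g\varphi\dv_g+\frac{6Q^2}{96\pi}\SL(\hat g,g).
\]
Combining this with $\cG_{\hat g}^{\hat\varphi}=\cG_g^\varphi$, \eqref{Sanom} and Polyakov's formula proves 2). \qed

\section{Proof of Theorem \ref{th:exp}(ii): negative exponential moments}\label{sec:key}

In this section we write $\cG_t=\cG_t(M)$ and $\cD_t=\cD_t(M)$. For $\lambda\in\R$ and $\alpha\in\{0,1\}$, set
\[
H_t=e^\lambda\big(\cG_t+\alpha(\cD_t+\lambda\cG_t)\big),\qquad t\in[0,\infty].
\]
We shall bound $\P(H_\infty\le1)$ for large $\lambda$. The case $\alpha=1$ controls $\cD_\infty/\cG_\infty$, and the case $\alpha=0$ controls $1/\cG_\infty$. No constant below depends on $\lambda$.

\subsection{Setup and idea of the proof}

Since $\gamma<2$, we can fix $p\in(1,2)$ and $b$ such that
\[
\frac{p\gamma^2}2<b<2 .
\]
Put $\kappa=b-\gamma^2/2$ and $\delta=(p-1)(b-p\gamma^2/2)$, so that $0<\delta<(p-1)\kappa$. We measure the density of $e^\lambda\cG_t$ in units of $e^{b\tau_t}$:
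\[
Z_t(x)=\exp\big(\lambda+\gamma X_t(x)-(b+\tfrac{\gamma^2}2)\tau_t(x)\big).
\]
Then $\dd Z_t=Z_t(\gamma\,\dd X_t-b\,\dd\tau_t)$. In the clock $\tau$, the pair $(\tau_t(x),Z_t(x))$ therefore has generator
\[
\cL=\partial_\tau-bz\,\partial_z+\tfrac{\gamma^2}2z^2\partial_z^2 .
\]
Since $\ln Z_t+\kappa\tau_t=\lambda+\gamma X_t-\gamma^2\tau_t$, we have
\begin{equation}\label{H}
H_t=\int\Psi_0(\tau_t,Z_t)\dv_g,\quad\text{where}\quad
\Psi_0(\tau,z)=e^{b\tau}(\alpha z\ln z+mz),\quad m=1+\alpha\kappa\tau .
\end{equation}

We look for a process $Y_t\le H_t$ whose drift is at least half of its quadratic variation, so that $e^{-Y_t}$ is a supermartingale. We subtract from $\Psi_0$ the multiple of $z^p$ that makes the derivative vanish at $z=1$, and we freeze the function beyond that point:
\begin{equation}\label{Psi}
\Psi(\tau,z)=
\begin{cases}
\Psi_0(\tau,z)-\dfrac{\alpha+m}p\,e^{b\tau}z^p&\text{if }0<z\le1,\\[2mm]
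\Psi(\tau,1)&\text{if }z>1.
\end{cases}
\end{equation}
We then set
\[
Y_t=\int\Psi(\tau_t,Z_t)\dv_g .
\]
The condition $b>p\gamma^2/2$ will make the drift of $Y$ positive. The condition $b<2$ will make it dominate the quadratic variation.

\subsection{A pointwise inequality}

\begin{lemma}\label{lem:Psi}
The function $\Psi$ is $C^1$. For $\tau\ge\tau_*:=1+1/\delta$ and $z>0$:
\begin{itemize}
\item[(a)] $-e^{b\tau}\le\Psi\le\Psi_0$, and $\Psi\ge(1-\frac1p)e^{b\tau}$ when $z\ge1$;
\item[(b)] $(z\,\partial_z\Psi)^2\le C\tau^2e^{b\tau}\,\cL\Psi$ when $z\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\le1$ we have
\begin{equation}\label{dPsi}
z\,\partial_z\Psi=e^{b\tau}\big(\alpha z\ln z+(\alpha+m)(z-z^p)\big).
\end{equation}
This vanishes at $z=1$, so $\Psi$ is $C^1$. Since $(p-1)\kappa\tau\ge\delta\tau\ge1$, we have $\Psi(\tau,1)=e^{b\tau}\ell(\tau)$ with
\[
\ell(\tau)=m-\frac{\alpha+m}p=1-\frac1p+\frac\alpha p\big((p-1)\kappa\tau-1\big)\ge1-\frac1p .
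\]
For $z\le1$, the inequality $z^p\le z$ gives $\Psi\ge e^{b\tau}(\alpha z\ln z+\ell z)\ge-e^{b\tau}$. The bound $\Psi\le\Psi_0$ is clear for $z\le1$, and it persists for $z>1$ because $\Psi_0$ increases in $z$ there. This proves (a).

For $z>1$, the left side of (b) is zero and $\cL\Psi=\partial_\tau(e^{b\tau}\ell)>0$. For $z<1$, direct differentiation gives
\[
\cL\Psi_0=\alpha e^{b\tau}z\big(\kappa-b+\tfrac{\gamma^2}2\big)=0,\qquad
\cL(e^{b\tau}z^p)=-\delta e^{b\tau}z^p .
\]
Using $\delta\tau\ge1$ once more, we obtain
\[
\cL\Psi=\frac{\delta(\alpha+m)-\alpha\kappa}p\,e^{b\tau}z^p\ge\frac\delta p\,e^{b\tau}z^p .
\]
As $p<2$, we have $z(1+|\ln z|)\le Cz^{p/2}$ on $(0,1)$. So \eqref{dPsi} gives $(z\,\partial_z\Psi)^2\le C\tau^2e^{2b\tau}z^p$, and (b) follows.
\end{proof}

\subsection{The supermartingale}

\begin{proposition}\label{prop:super}
There exists $t_0$ such that for all $T\ge t_0$ and all $\lambda\in\R$,
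\[
\E\big[e^{-H_\infty}\,\big|\,\cF_T\big]\le e^{-Y_T}.
\]
\end{proposition}

\begin{proof}
By \eqref{diag}, we may take $t_0\ge1$ so large that $\tau_t(x)\ge\tau_*$ and $k_t(x,x)\ge\frac12$ for all $t\ge t_0$ and all $x$. The function $\Psi$ is a sum of products of a smooth function of $\tau$ and a function of $z$ with locally Lipschitz derivative. It\^o's formula thus applies to $\Psi(\tau_t(x),Z_t(x))$, by the It\^o--Tanaka and occupation times formulas \cite[Chapter VI.1]{RY}.

Write $\zeta_t(x)=(z\,\partial_z\Psi)(\tau_t(x),Z_t(x))$ and integrate It\^o's formula over $x$. For $t\ge T$ this gives
\[
Y_t=Y_T+N_t+\int_T^tJ_r\,\dd r,
\]
where
\[
N_t=\gamma\int_M\Big(\int_T^t\zeta_r(x)\,\dd X_r(x)\Big)\vv_g(\dd x),\qquad
J_t=\int_M\cL\Psi(\tau_t(x),Z_t(x))\,k_t(x,x)\,\vv_g(\dd x).
\]
On bounded time intervals $\Psi$, $z\,\partial_z\Psi$ and $\cL\Psi$ are bounded. By Fubini's theorem, $N$ is therefore a continuous martingale with
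\[
\frac{\dd\langle N\rangle_t}{\dd t}=\gamma^2\iint k_t(x,y)\zeta_t(x)\zeta_t(y)\,\vv_g(\dd x)\vv_g(\dd y).
\]
Now \eqref{op}, Lemma \ref{lem:Psi}(b) and \eqref{diag} give
\begin{equation}\label{bracket}
\frac{\dd\langle N\rangle_t}{\dd t}\le4\pi\gamma^2e^{-2t}\int\zeta_t^2\dv_g\le Ct^2e^{-(2-b)t}J_t .
\end{equation}
Since $b<2$ and $J_t\ge0$, we may enlarge $t_0$ so that the right side is at most $2J_t$ for $t\ge t_0$. With \eqref{H} and Lemma \ref{lem:Psi}(a), this gives
\[
e^{-H_t}\le e^{-Y_t}\le e^{-Y_T}\,e^{-N_t-\frac12\langle N\rangle_t}.
\]
The last factor has conditional expectation at most $1$ given $\cF_T$. We let $t\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{Conclusion}

Take $\lambda$ large and $T=\sqrt\lambda$. By Lemma \ref{lem:Psi}(a) and \eqref{diag}, there is $c_0>0$ such that
\[
Y_T\ge e^{bT}\big(2c_0-C\,\vv_g\{x:Z_T(x)<1\}\big).
\]
If $Z_T(x)<1$, then $\gamma X_T(x)<-\lambda+CT\le-\lambda/2$. The variable $X_T(x)$ is a centered Gaussian of variance at most $2T$, so Markov's inequality gives
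\[
\P\big(Y_T<c_0e^{bT}\big)\le C\sup_x\P\big(Z_T(x)<1\big)\le C\exp\Big(-\frac{\lambda^2}{16\gamma^2T}\Big).
\]
Proposition \ref{prop:super} gives $\P(H_\infty\le1\mid\cF_T)\le e^{1-Y_T}$. Hence, for some $c_1>0$,
\[
\P(H_\infty\le1)\le C\exp\Big(-\frac{\lambda^{3/2}}{16\gamma^2}\Big)+\exp\big(1-c_0e^{b\sqrt\lambda}\big)\le Ce^{-c_1\lambda^{3/2}}.
\]
Taking first $\alpha=0$, which shows in particular that $\cG_\infty>0$ almost surely, and then $\alpha=1$, we obtain
\[
\P\big(\ln\cG_\infty\le-\lambda\big)\le Ce^{-c_1\lambda^{3/2}},\qquad
\P\Big(\frac{\cD_\infty}{\cG_\infty}\le-\lambda-1\Big)\le Ce^{-c_1\lambda^{3/2}}.
\]
Both tails decay faster than any exponential. This proves Theorem \ref{th:exp}(ii). \qed

\section{The left tail of the DGMC}\label{sec:tail}

Conjecture 1 in the published version of \cite{LRV} predicts that $-\ln\P(\cD<-v)$ is of order $v^{4/\gamma^2}$. For the branching random walk this is proved in \cite{BV,CHM}. Shifting the scale in Proposition \ref{prop:super} gives the predicted upper bound on the probability for the free field. We do not address the matching lower bound.

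\begin{theorem}
For each $\gamma\in(0,2)$ there is $c_2>0$ such that for every Borel set $B\subset M$ and every $v\ge0$,
\[
\P\big(\cD_g(B)\le-v\big)\le2\exp\big(-c_2v^{4/\gamma^2}\big).
\]
\end{theorem}

\begin{proof}
Take $\alpha=1$ and $\lambda=-1$, so that $\int_B\Psi_0(\tau_t,Z_t)\dv_g=e^{-1}\cD_t(B)$. For $S\ge0$ and $t\ge S+t_0$, with $t_0$ large and independent of $S$, set
\[
Y^S_t=e^{2S}\int_B\Psi\big(\tau_t-S,\,e^{\kappa S}Z_t\big)\dv_g .
\]
Since $\Psi_0(\tau-S,e^{\kappa S}z)=e^{-\gamma^2S/2}\Psi_0(\tau,z)$, Lemma \ref{lem:Psi}(a) gives
\[
Y_t^S\le e^{(2-\gamma^2/2)S-1}\,\cD_t(B),\qquad Y^S_{S+t_0}\ge-C_1e^{2S},
\]
where $C_1$ does not depend on $S$ or $B$.

The pair $(\tau_t-S,e^{\kappa S}Z_t)$ also has generator $\cL$. The prefactor multiplies the drift by $e^{2S}$ and the quadratic variation by $e^{4S}$. So \eqref{bracket} holds for $Y^S$ with the factor $C(t-S)^2e^{-(2-b)(t-S)}$ in front of the drift. The proof of Proposition \ref{prop:super}, started at time $S+t_0$, then gives
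\[
\E\big[\exp\big(-e^{(2-\gamma^2/2)S-1}\,\cD_g(B)\big)\big]\le\exp(C_1e^{2S}).
\]
For $v\ge e(C_1+1)$, define $S$ by $v=e(C_1+1)e^{\gamma^2S/2}$. Markov's inequality yields $\P(\cD_g(B)\le-v)\le\exp(-e^{2S})$, which is a bound of the required form. Smaller values of $v$ are covered by decreasing $c_2$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:conv}}\label{app}

Results of this kind are known for smooth mollifiers in Euclidean domains \cite{Lac,Jego}. We give a direct argument for geodesic circles. Let $\|\cdot\|$ denote the norm of $L^2(\P)$ if $\gamma<\sqrt2$, and that of $L^1(\P)$ otherwise.

\medskip
\noindent\emph{Circle averages.} Write $A_\eps=A_{\hat g,\eps}$ for small $\eps>0$, and let $A_0$ be the identity. These operators are uniformly bounded on $L^2(\vv_g)$. Indeed $(A_\eps f)^2\le A_\eps(f^2)$, and $A_\eps(f^2)(x)$ is at most a constant times the mean of $f^2(\exp_x(\eps w))$ over $\hat g$-unit vectors $w$. The geodesic flow preserves the Liouville measure, so this mean has $\vv_{\hat g}$-integral $\int f^2\dv_{\hat g}$.

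Let $X_t^\eps=A_\eps X_t$ and $\sigma^\eps_t(x)=\E[X^\eps_t(x)^2]$. By Jensen's inequality, $\sigma_t^\eps\le t+C$. The bracket of $X^\eps$ has density $A_\eps k_tA_\eps^*$. This kernel is bounded, and it satisfies \eqref{op} with $C$ in place of $4\pi$, uniformly in $\eps$.

For $\eps>0$, $X^\eps_t(x)$ converges in $L^2$ as $t\to\infty$ to $X^\eps_\infty(x)=A_\eps X_g(x)$. Moreover
\begin{equation}\label{var}
w_\eps:=\sigma^\eps_\infty+\ln\eps\longrightarrow W_g+\tfrac12\omega\qquad\text{uniformly as }\eps\to0 .
\end{equation}
To see this, note that $2\pi G_g+\ln d_{\hat g}$ is continuous, with diagonal value $W_g+\frac12\omega$. In $\hat g$-normal coordinates, distances and arc length on the circle agree with the Euclidean ones up to a factor $1+o(1)$. Finally, the double average of $-\ln|y-y'|$ over a Euclidean circle of radius $\eps$ is $-\ln\eps$.

\medskip
\noindent\emph{A uniform bound on increments.} For $\alpha\in\{0,1\}$, put
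\[
U^\alpha_t=(\gamma X_t^\eps-\gamma^2\sigma_t^\eps)^\alpha\,e^{\gamma X^\eps_t-\frac{\gamma^2}2\sigma_t^\eps},\qquad
I^{\alpha,\eps}_t(f)=\int fU_t^\alpha\dv_g .
\]
We claim that for some $c_3>0$, uniformly in small $\eps\ge0$ and integers $n\ge0$,
\begin{equation}\label{incr}
\big\|I^{\alpha,\eps}_{n+1}(f)-I^{\alpha,\eps}_n(f)\big\|\le Ce^{-c_3n}\sup|f| .
\end{equation}
Assume $|f|\le1$. It\^o's formula gives $\dd U^\alpha_t=\xi_t\,\dd X_t^\eps$, where $\xi=\gamma(U^0+\alpha U^1)$ is itself a martingale at each $x$. Let $\xi^*(x)=\sup_{t\le n+1}|\xi_t(x)|$. For $q\in(1,2]$, Doob's inequality and a Gaussian computation give
\[
\eta_n:=e^{-2(q-1)n}\sup_x\E[\xi^*(x)^q]\le C(1+n)^q\,e^{-(q-1)(2-q\gamma^2/2)n}.
\]
If $\gamma<\sqrt2$, take $q=2$. By \eqref{op}, the increment in \eqref{incr} has second moment at most $C\eta_n$, which proves the claim.

If $\gamma\ge\sqrt2$, take $q\in(1,4/\gamma^2)$ and split the integrand $\xi_t$ according to whether $|\xi_t|\le e^{2n}$. By \eqref{op}, the contribution of the small values has second moment at most
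\[
Ce^{-2n}e^{2(2-q)n}\sup_x\E[\xi^*(x)^q]=C\eta_n .
\]
By the Burkholder--Davis--Gundy inequality at each $x$, the contribution of the large values has $L^1$ norm at most $C\sup_x\E[\xi^*(x)\mathbf 1_{\{\xi^*(x)>e^{2n}\}}]\le C\eta_n$. This proves \eqref{incr}.

\medskip
\noindent\emph{Passing to the limit.} By \eqref{incr}, the martingales $I_t^{\alpha,\eps}(f)$ converge almost surely and in norm, and the convergence in norm is uniform in $\eps$. Their limits satisfy $\|I_\infty^{\alpha,\eps}(f)\|\le C\sup|f|$. Part (a) follows, because with $\rho=e^{\gamma^2W_g/2}$,
\begin{equation}\label{ident}
\cG_t(f)=I_t^{0,0}(\rho f),\qquad\cD_t(f)=I_t^{1,0}(\rho f)+I_t^{0,0}(\gamma^2W_g\,\rho f).
\end{equation}

For fixed $\eps>0$ the variances $\sigma^\eps_t$ are bounded, so $I^{\alpha,\eps}_\infty(f)$ is given by the defining formula at $t=\infty$. For fixed $t$, we have $I_t^{\alpha,\eps}(f)\to I_t^{\alpha,0}(f)$ in $L^2$ as $\eps\to0$, since $X_t$ is continuous and the variances are again bounded. We may therefore exchange the two limits. This gives $I_\infty^{\alpha,\eps}(f_\eps)\to I_\infty^{\alpha,0}(f_0)$ in norm whenever $f_\eps\to f_0$ uniformly.

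Take $f_\eps=f\exp(\omega+\gamma A_\eps u+\frac{\gamma^2}2w_\eps)$. By the definition of the regularizations,
\[
\cG^\varphi_{\hat g,\eps}(f)=I_\infty^{0,\eps}(f_\eps),\qquad
\cD^\varphi_{\hat g,\eps}(f)=I_\infty^{1,\eps}(f_\eps)+I_\infty^{0,\eps}\big((\gamma A_\eps u+\gamma^2w_\eps)f_\eps\big).
\]
By \eqref{var} and the identity $\gamma Q/2=1+\gamma^2/4$, we have $f_\eps\to\rho\theta f$ uniformly. Comparing the limits with \eqref{ident} proves (b). \qed

\begin{thebibliography}{99}\small

\bibitem{BOW} N. Barashkov, J. Oikarinen, M. D. Wong, Small deviations of Gaussian multiplicative chaos and the free energy of the two-dimensional massless Sinh--Gordon model, arXiv:2408.16574.

\bibitem{Ber} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} 22 (2017).

\bibitem{BFK} A. Bilal, F. Ferrari, S. Klevtsov, 2D quantum gravity at one loop with Liouville and Mabuchi actions, \emph{Nuclear Phys. B} 880 (2014).

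\bibitem{BV} B. Bonnefont, V. Vargas, The left tail of the subcritical derivative martingale in a branching random walk, arXiv:2312.13811.

\bibitem{BK} D. C. Brydges, T. Kennedy, Mayer expansions and the Hamilton--Jacobi equation, \emph{J. Stat. Phys.} 48 (1987), 19--49.

\bibitem{CHM} X. Chen, Y. Huang, H. Ma, Left tail of the derivative martingale in a Gaussian BRW in the entire subcritical regime, arXiv:2508.11983.

\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas, Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016).

\bibitem{Fel} G. Felder, Renormalization group in the local potential approximation, \emph{Comm. Math. Phys.} 111 (1987).

\bibitem{FKZ} F. Ferrari, S. Klevtsov, S. Zelditch, Gravitational actions in two dimensions and the Mabuchi functional, \emph{Nuclear Phys. B} 859 (2012).

\bibitem{GRV} C. Guillarmou, R. Rhodes, V. Vargas, Polyakov's formulation of 2d bosonic string theory, \emph{Publ. Math. IH\'ES} 130 (2019).

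\bibitem{Jego} A. Jego, Derivatives of Gaussian multiplicative chaos, arXiv:2601.19614.

\bibitem{JSW} J. Junnila, E. Saksman, C. Webb, Decompositions of log-correlated fields with applications, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{Kah} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{Lac} H. Lacoin, A universality result for subcritical complex Gaussian multiplicative chaos, arXiv:2003.14024.

\bibitem{LRV} H. Lacoin, R. Rhodes, V. Vargas, Path integral for quantum Mabuchi K-energy, \emph{Duke Math. J.} 171 (2022), 483--545; arXiv:1807.01758.

\bibitem{MP} S. Minakshisundaram, \AA. Pleijel, Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds, \emph{Canad. J. Math.} 1 (1949).

\bibitem{Nel} E. Nelson, A quartic interaction in two dimensions, in \emph{Mathematical Theory of Elementary Particles}, MIT Press, 1966.

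\bibitem{OPS} B. Osgood, R. Phillips, P. Sarnak, Extremals of determinants of Laplacians, \emph{J. Funct. Anal.} 80 (1988).

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RV} R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, \emph{Probab. Surv.} 11 (2014).

\end{thebibliography}
\end{document}
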